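\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ma}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\sd}{\mathsf d}
\newcommand{\sk}{\mathsf k}
\newcommand{\sP}{\mathsf p}
\newcommand{\sz}{\mathsf z}
\newcommand{\av}[1]{\langle #1\rangle}
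\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Well-posedness and the sharp range of contact angles]{Local well-posedness and the sharp range of contact angles for the water-waves problem with contact points and no gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two-dimensional water waves with two contact points over a curved bottom, without gravity or surface tension. The Taylor coefficient vanishes at the contact points. For fixed contact points and angles below $\pi/2$, Ming obtained a weighted a priori estimate whose order is limited by the angles. We prove existence, uniqueness and stability, with no upper limit on the order, when the angles are below $\pi/4$. No decay of the velocity is assumed, and the contact points and angles may move. If the contact points are at rest, the Taylor sign is needed only away from them, and over a convex bottom it is automatic. We also find exactly which decay rates of the velocity are propagated. Finally, $\pi/4$ is sharp for every bottom: for nonzero decaying data, a contact point with angle at least $\pi/4$ cannot stay at rest for any positive time, even if the velocity is only required to remain continuous.
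\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cB\subset\mathbb C$ be a bounded simply connected domain with smooth boundary. The free surface $\G_t$ is a simple arc in $\cB$ whose end points $p_l,p_r$ lie on $\p\cB$. The bottom $\G_b$ is the positively oriented arc of $\p\cB$ from $p_l$ to $p_r$, and the fluid fills the domain $\Om_t$ between the two arcs. As in \cite{M}, the curve $\p\cB$ is straight near the contact points $p_l,p_r$. The case where $\G_t$ and $\G_b$ are graphs is included: one prolongs the bottom and closes it above the surface. The contact angles are denoted by $\om_l,\om_r>0$, and
\[
\om=\max\{\om_l,\om_r\}.
\]
With $D_t=\p_t+v\cdot\na$, the velocity $v$ and the pressure $P$ solve
\begin{equation}\label{WW}
\begin{cases}
D_tv=-\na P,\quad \na\cdot v=0,\quad\na\times v=0&\text{in }\Om_t,\\
v\cdot n_b=0&\text{on }\G_b,\\
P=0,\quad \G_t\text{ moves with }v&\text{on }\G_t.
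\end{cases}
\end{equation}
Here $n_b,n_t$ are the outward unit normals. The Taylor coefficient is $\ma=-\p_{n_t}P$.

\medskip

When the surface is smooth and stays away from the bottom, local well-posedness under the condition $\ma\ge c>0$ is classical; see for example \cite{Wu1,L,AM,SZ}. Two groups of results deal with corners.

The first group concerns contact points. Alazard, Burq and Zuily \cite{ABZ} treat gravity waves meeting a vertical wall at a right angle. De Poyferr\'e \cite{dP} proves an a priori estimate for small angles, assuming $\ma\ge c>0$. With surface tension, Ming and Wang \cite{MW1,MW2} prove local well-posedness for acute angles, and a compressible version is given in \cite{HLW}.

The second group concerns crests on a surface with no bottom. Kinsey and Wu \cite{KW} and Wu \cite{Wu2} develop a well-posedness theory in which $\ma$ vanishes at the crests. Agrawal shows that these crests are rigid \cite{A1}, and extends the theory to zero gravity and to drops \cite{A2}. C\'ordoba, Enciso and Grubic \cite{CEG1,CEG2} construct solutions with crests of opening less than $\pi/2$ whose angle changes. If our bottom is entirely flat, a reflection turns $\Om_t$ into a drop with crests of openings $2\om_l,2\om_r$. In that case \cite{A2,CEG1,CEG2} already give solutions, in their own function spaces, and they suggest the value $\pi/4$. A curved bottom cannot be removed by reflection.

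The closest work is that of Ming \cite{M}, which studies exactly \eqref{WW}, with fixed contact points and angles. Let $\cT$ be a conformal map from the strip $S=\{x+iy:0<y<1\}$ onto $\Om_t$ that sends $x=-\infty,+\infty$ to $p_l,p_r$. Let $\al(x)$ be smooth and positive, equal to $e^{\om_lx}$ for $x\le-1$ and to $e^{-\om_rx}$ for $x\ge1$. The solutions considered in \cite{M} satisfy
\begin{equation}\label{Mclass}
|\cT'|\approx\al,\qquad |v|\le C\al^{\ga+2},\qquad|P|\le C\al^{2\ga+4},\qquad\ma\approx\al^{2\ga+3},
\end{equation}
so that $\al$ is comparable to the distance to the corners. The main theorem of \cite{M} is an a priori estimate for $k+1/2$ weighted derivatives of the curvature, stated for
\[
\om<\pi/2,\qquad 2\le k\le\pi/\om,\qquad 0<\ga+1\le2\pi/\om .
\]
It does not give existence or uniqueness.

\subsection{Main result of the paper}
We solve the Cauchy problem and determine the true range of $\om$ and $\ga$. Our form of the Taylor sign condition is
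\begin{equation}\label{Taylor}
\ma\,|\cT'|\ge a_0e^{-\pi|x|/2}\quad\text{on }y=1,\qquad a_0>0.
\end{equation}
This is the rate that Hopf's lemma gives for a positive harmonic function.

\begin{theorem}[Informal version of Theorems \ref{lwp}, \ref{decay}, \ref{nonex} and Propositions \ref{auto}, \ref{range}]
Let $k\ge2$ be any integer.

(1) Let $\om<\pi/4$. Suppose that on $y=1$ the initial tangent angle and velocity gradient are uniformly locally in $H^{k+3/2}$ and $H^{k+1}$, and that \eqref{Taylor} holds. Then \eqref{WW} has a unique local solution. Its energy of order $k$ stays bounded, it depends on the data in a Lipschitz way in a weaker norm, and $|D_t\ma|\le C\ma$.

(2) In (1), condition \eqref{Taylor} always holds if the bottom is convex and $v$ is not constant. If $v$ vanishes at the contact points, then for every bottom \eqref{Taylor} is equivalent to $\ma>0$ away from the contact points.

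(3) If the initial velocity in (1) decays like $\al^{\ga+2}$ with $\ga>-1$, then the contact points and angles are fixed. This decay persists if and only if $(\ga+3)\om\le\pi/2$. The bounds \eqref{Mclass} are possible only if $(\ga+2)\om\le\pi/4$, and in this whole range the weighted regularity of \cite{M} is propagated.

(4) Let $\om_l\ge\pi/4$. Suppose that the initial surface is $C^{1,\delta}$ up to $p_l$, and that the initial velocity is nonzero and $O(|z-p_l|^{1+\delta})$, for some $\delta>0$. Then no solution with continuous velocity keeps $p_l$ at rest for a positive time.
\end{theorem}

In particular the class of \cite{M} is empty when $\pi/4\le\om<\pi/2$. Whenever it is not empty, its initial values are covered by (1) and (3); see Remark \ref{compare}.

\begin{remark}
We do not construct a solution in which a corner of angle at least $\pi/4$ starts to move. Statement (4) also holds with $\delta=0$ when $\om_l>\pi/4$. The case $\om_l=\pi/4$, $\delta=0$, which lies outside the setting of \cite{M}, is not decided here.
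\end{remark}

The use of the strip comes from \cite{M}. The commutator formulas for the transport velocity and for $\ma|\cT'|$ go back to Wu \cite{Wu1}; see \cite{HIT} for finite depth. The tangent angle is used as an unknown as in \cite{AM}, and uniformly local spaces as in \cite{ABZ}. In these spaces there are no weighted limits to follow.

The main difficulty is the bound $|D_t\ma|\le C\ma$, since we prescribe no rate at which $\ma$ vanishes. Bounds of this kind are central in \cite{KW,A2}, where they rest on an explicit positive formula for $\ma$. A curved bottom has no such formula. We use instead the elliptic equation for $D_tP$, as in \cite{SZ}, together with an interpolation inequality and a superlinear estimate for the Green kernel (Proposition \ref{levi}).

Statement (4) comes from the observation that $P+|v|^2/2$ is a positive harmonic function, whatever the bottom. We combine it with the Hopf--Lax inequality for Bernoulli's equation. The resulting dichotomy resembles the waiting time of corners in Hele-Shaw flow \cite{KLV}.

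\subsection{Organization of the paper}
Section \ref{prel} introduces the spaces and operators. Section \ref{lin} contains the elliptic estimates and a degenerate linear energy estimate. In Section \ref{reform} we reformulate \eqref{WW} and study the Taylor coefficient. Well-posedness is proved in Section \ref{apriori}. Decay and sharpness are treated in Section \ref{sharp}.

\subsection{Notations}
\begin{itemize}
\item[-] $s=k+1\ge3$ and $K(x)=e^{-\pi|x|/2}$.
\item[-] $w=x+iy$ and $\Sigma=\{|y|<1\}$. Vectors are identified with complex numbers.
\item[-] A function on $\Om_t$, its pull-back by $\cT$ and its trace on $y=1$ have the same name. A prime denotes $d/dw$.
\item[-] $|g|_{m,\vr}=\sup_x\vr(x)^{-1}\|g\|_{H^m(x-1,x+1)}$ is the norm of the space $H^m_\vr$. When $\vr=1$ we write $|g|_m$ and $H^m_{ul}$.
\item[-] $g_1\approx g_2$ means $C^{-1}g_2\le g_1\le Cg_2$.
\end{itemize}

\section{Preliminaries}\label{prel}

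A \emph{weight of rate $\beta$} is a positive function with $\vr(x)\le Ce^{\beta|x-y|}\vr(y)$. It is \emph{admissible} if one can take $\beta<\pi/2$, and then $K*\vr\approx\vr$. The usual product and composition estimates are local. They therefore hold in the spaces $H^m_\vr$, the weights being multiplied in a product.

Let $\cH$ and $\cM$ be the Fourier multipliers $i\tanh\xi$ and $\xi\coth\xi$:
\[
\cH g(x)=\mathrm{p.v.}\!\int\frac{g(x+y)}{2\sinh(\pi y/2)}dy,\qquad
\cM g(x)=g(x)+\mathrm{p.v.}\!\int\frac{\pi(g(x)-g(x+y))}{4\sinh^2(\pi y/2)}dy .
\]
The kernels of $\cH$, $\cM^{\pm1}$ and $1+\cH^2$ are smooth off the origin, and at infinity they are $O(|x|K)$ with all derivatives. Split a function into its parts near and far from a given point. For admissible $\vr$ this shows that $\cH$ is bounded on $H^m_\vr$, that $\cM:H^{m+1}_\vr\to H^m_\vr$ is an isomorphism, and that $1+\cH^2$ maps $H^0_\vr$ into every $H^m_\vr$. Also $\cM\cH=\p_x$.

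A function is \emph{symmetric} if it is holomorphic in $\Sigma$, continuous in $\overline\Sigma$, real on $y=0$, and bounded by an admissible weight. Put
\[
\cD g=\Im g-\cH\Re g,\qquad \cJ=1+i\cH,\qquad\text{so that}\quad\cJ\Re g=g-i\cD g .
\]
By Schwarz's formula for the strip and the Phragm\'en--Lindel\"of principle, a function $g\in H^1_\vr$ with $\vr$ admissible is the trace of a symmetric function if and only if $\cD g=0$. In that case $|g(w)|\le C\vr(x)|g|_{1,\vr}$ in $\overline\Sigma$, and $\p_x\Re g=\cM\Im g$.

\begin{lemma}\label{comm}
Let $g$ be symmetric, $\vr$ admissible, $\vr_1$ a weight, and $\vr^*=K*(\vr_1\vr)<\infty$. For $m\ge1$ and any complex function $\phi$,
\begin{equation}\label{c1}
|\cD(\phi g)|_{m,\vr^*}\le C\min\big\{|\phi|_{m,\vr_1}|g|_{1,\vr},\ |\phi|_{m+1,\vr_1}|g|_{0,\vr}\big\}.
\end{equation}
For $m\in\{1,s\}$, with a constant depending on $|\phi|_s+|1/\phi|_s$,
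\begin{equation}\label{c2}
|g|_{m,\vr}\le C\big(|\Im(\phi g)|_{m,\vr}+|g|_{m-1,\vr}\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\phi=\phi_1+i\phi_2$ and $g=g_1+ig_2$. Since $g_2=\cH g_1$,
\[
\cD(\phi g)=[\phi_1,\cH]g_1-[\phi_2,\cH]g_2+\phi_2(1+\cH^2)g_1 .
\]
The last term satisfies \eqref{c1}. We have $(1+|\xi|)^m|\tanh\xi-\tanh\xi'|\le C(1+|\xi-\xi'|)^m$, because $|\tanh\xi-\tanh\xi'|\le2e^{-|\xi|}$ when $|\xi|>2|\xi-\xi'|$. Young's inequality then gives both bounds for the commutators in the spaces $H^m(\RR)$. To estimate them on $(x-1,x+1)$, apply this to the parts of $g$ and $\phi$ near $x$. The far part of $g$ contributes at most a multiple of $\vr_1K*\vr+K*(\vr_1\vr)\le C\vr^*$. This proves \eqref{c1}. Estimate \eqref{c2} follows from \eqref{c1} and
\[
\Re(\phi g)=(1+\cH^2)\Re(\phi g)-\cH\big(\Im(\phi g)-\cD(\phi g)\big).\qedhere
\]
\end{proof}

Fix an even smooth function $0\le\chi_0\le1$, supported in $[-1,1]$ and equal to $1$ near $0$. For $0\le\ep\le1$ put
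\[
\nu_\ep(y)=\frac{\chi_0(y)}{\pi(y^2+\ep^2)},\qquad
\cN_\ep g(x)=\mathrm{p.v.}\!\int\nu_\ep(y)(g(x)-g(x+y))dy,
\]
and $\cM_\ep=\cM-\cN_0+\cN_\ep$. The operator $\cM-\cN_0$ is a constant plus a convolution with a bounded kernel of size $O(K^2)$, so it is bounded on $H^m_\vr$ for admissible $\vr$. The symbol of $\cN_\ep$ is at most $\min\{|\xi|,2/\ep\}$, and that of $\cN_0-\cN_\ep$ is at most $\ep\xi^2$. Hence
\begin{equation}\label{Meps}
\begin{gathered}
|\cM_\ep g|_{m,\vr}\le C|g|_{m+1,\vr},\qquad \ep|\cM_\ep g|_{m,\vr}\le C|g|_{m,\vr},\\
|(\cM_\ep-\cM)g|_{m,\vr}\le C\ep|g|_{m+2,\vr}.
\end{gathered}
\end{equation}

\section{Weighted estimates in the strip}\label{lin}

\subsection{The mixed boundary problem}
The Poisson kernel of $S$, with Dirichlet data on $y=1$ and the Neumann condition on $y=0$, is
\[
\sP(x,y)=\frac{\cosh(\pi x/2)\cos(\pi y/2)}{\cosh\pi x+\cos\pi y}.
\]
It satisfies $\int\sP\,dx=1$ and
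\begin{equation}\label{pois}
\sP\ge\tfrac12K(x)\cos\tfrac{\pi y}2,\qquad \sP\le CK(x)\cos\tfrac{\pi y}2\quad\text{for }|x|\ge1 .
\end{equation}
Write $\av g(x)=\int_0^1g(x,y)\cos(\pi y/2)dy$. Let $\Pi$ and $g=-\Delta\Pi$ be bounded in $S$, with $\Pi=0$ on $y=1$ and $\p_y\Pi=0$ on $y=0$. Then
\begin{gather}
-\p_y\Pi(x,1)=\cI g(x):=\int_S\sP(x-x',y')g(x',y')dx'dy',\label{g1}\\
\av\Pi=\tfrac1\pi K*\av g,\qquad |\Pi(x,y)|\le CK*\av{|g|}(x)+C\sup_{|x'-x|\le1}|g|.\label{g2}
\end{gather}
Indeed, \eqref{g1} is Green's formula, and $-\av\Pi''+\frac{\pi^2}4\av\Pi=\av g$. The last bound holds because the Green function is integrable and is at most $CK(x-x')\cos(\pi y'/2)$ for $|x-x'|\ge1$.

Convolving twice with $K$ loses a factor $|x|$. The next lemma says that there is no loss on powers greater than one.

\begin{lemma}\label{super}
Let $r$ be a weight of rate $\pi/4-\kappa$ with $\kappa>0$, and let $\cK g=r^{-2}K*(r^2g)$. If $0\le g\le C$ and $\beta>1$, then $\cK g\le C$ and $\cK\big((\cK g)^\beta\big)\le C\cK g$.
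\end{lemma}

\begin{proof}
The kernel $\sk$ of $\cK$ satisfies $\sk(x,y)\le Ce^{-2\kappa|x-y|}$ and $\sk(x,y)\sk(y,z)\le\sk(x,z)$. With $\delta=\kappa(\beta-1)$, H\"older's inequality gives
\[
(\cK g)^\beta(y)\le\int\sk(y,z)e^{-\delta|y-z|}g(z)dz\,\Big(\int\sk(y,z)e^{\kappa|y-z|}g(z)dz\Big)^{\beta-1}.
\]
The last factor is bounded. Multiply by $\sk(x,y)$ and integrate in $y$.
\end{proof}

\subsection{A degenerate linear system}
Let $b(t,x)$ be real, with $b(t,0)=0$ and $|b_x|_s\le C$. On the line we write $D_t=\p_t+b\p_x$, and $h_t$ is the flow of $b$. From $\p_t\log\p_xh_t=b_x\circ h_t$ we get $|\p_xh_t^{\pm1}-1|_s\le Ct$ for small $t$. We always take $T$ so small that this quantity is small on $[0,T]$.

A time-dependent weight, with uniform constants, is \emph{compatible} if $\vr(t',h_{t'}(x))\le C\vr(t,h_t(x))$ for $t'\le t$. Integration along the flow gives, for $0\le m\le s$,
\begin{equation}\label{transport}
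|g(t)|_{m,\vr}\le C_*|g(0)|_{m,\vr}+C_*\int_0^t|D_tg|_{m,\vr}\,dt' .
\end{equation}
Here and in Lemma \ref{linear}, $C_*$ depends only on $s$ when $\vr=1$. Given $a\ge0$ and $\ep$, put
\begin{equation}\label{semi}
[\vt]^2_{m,\vr}=\sup_{x_0}\frac1{\vr(x_0)^2}\int_{|x-x_0|<1}\int a(x)\nu_\ep(x-y)|\p^m\vt(x)-\p^m\vt(y)|^2dy\,dx .
\end{equation}

\begin{lemma}\label{linear}
Let $m\in\{1,s\}$. Let $\sigma$ be a bounded weight and $\vr$ a compatible weight, with $\vr/\sigma$ admissible. Let $a$ be locally Lipschitz, with
\[
0\le a\le C\sigma^2,\qquad|a|_{s,\sigma}\le C,\qquad D_ta\le Ca .
\]
Suppose that real functions $\vt,\psi$ solve
\[
D_t\vt=\psi+g_1,\qquad D_t\psi+a\cM_\ep\vt=g_2,
\]
and that $\vt\in L^\infty_tH^{m+1/2}_{loc}$ if $\ep=0$. Then $N=|\p^m\psi|_{0,\vr}+[\vt]_{m,\vr}$ satisfies, uniformly in $\ep$,
\[
N(t)^2\le C_*N(0)^2+C\int_0^t\big(N+|\vt|_{m,\vr/\sigma}+|\psi|_{m,\vr}+|g_1|_{m+1,\vr/\sigma}+|g_2|_{m,\vr}\big)^2dt' .
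\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the sum in the last parentheses. The derivatives $\vt_m=\p^m\vt$ and $\psi_m=\p^m\psi$ solve
\[
D_t\vt_m=\psi_m-mb_x\vt_m+f_1,\qquad D_t\psi_m+a\cN_\ep\vt_m=f_2,
\]
where
\begin{align*}
f_1&=\p^mg_1-\sum_{j\ge2}\tbinom mj\p^jb\,\p^{m+1-j}\vt,\\
f_2&=\p^mg_2-[\p^m,b]\psi_x-[\p^m,a]\cN_\ep\vt-\p^m\big(a(\cM-\cN_0)\vt\big).
\end{align*}
By Leibniz's rule, $|f_1|_{1,\vr/\sigma}+|f_2|_{0,\vr}\le C\Lambda$.

Fix $x_0$ and a cut-off $\chi_1\ge0$ equal to $1$ on $[-2,2]$. Put $\chi=\chi_1(h_t^{-1}(x)-x_0)$, so that $D_t\chi=0$, and put $\beta=\chi a$. Write $\sd g=g(x)-g(y)$, $\nu=\nu_\ep(x-y)$ and
\[
E=\int\chi\psi_m^2+\frac12\iint\nu\,\beta(x)(\sd\vt_m)^2 .
\]
Differentiating along the flow in both variables, we get
\begin{align*}
\frac{dE}{dt}={}&\int\chi\big(b_x\psi_m^2+2\psi_mf_2\big)+\iint\nu\beta(x)\,\sd\vt_m\,\sd(f_1-mb_x\vt_m)\\
&+\frac12\iint\Big[\big((b_x(x)+b_x(y))\nu+\nu'\sd b\big)\beta(x)+\nu\,(\chi D_ta)(x)\Big](\sd\vt_m)^2\\
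&+\iint\nu\beta(x)\,\sd\vt_m\,\sd\psi_m-2\int\beta\psi_m\cN_\ep\vt_m .
\end{align*}
We have $|\nu'\sd b|\le C\nu+C1_{|x-y|\le1}$ and $\sd(b_x\vt_m)=b_x(x)\sd\vt_m+\vt_m(y)\sd b_x$. With $a\le C\sigma^2$ and $D_ta\le Ca$, the first two lines are therefore at most $C\vr^2\Lambda^2$. Here the weights are evaluated at $h_t(x_0)$.

Since $2\int g\cN_\ep\vt_m=\iint\nu\,\sd g\,\sd\vt_m$, the last line equals $-\iint\nu\,\sd\beta\,\sd\vt_m\,\psi_m(y)$. As $s\ge3$, we have $\|\beta\|_{C^2}\le C\sigma$, so
\[
\sd\beta=\beta_x(y)(x-y)+O(\sigma|x-y|^2).
\]
The kernel $y^2\nu_\ep(y)$ is bounded. The kernel $y\nu_\ep(y)$ is $\chi_0$ times the conjugate Poisson kernel, so it is odd and acts boundedly on $L^2$, uniformly in $\ep$. Hence the last line is also at most $C\vr^2\Lambda^2$. Integrate in time, use compatibility, and take the supremum over $x_0$.

For $\ep>0$ the kernel $\nu$ is smooth, and the computation is justified in the coordinates of the flow. For $\ep=0$, first mollify $\vt_m$ and $\psi_m$ in $x$. By Friedrichs' lemma the new commutators tend to zero, in $L^2_tH^{1/2}_{loc}$ in the first equation and in $L^2_tL^2_{loc}$ in the second.
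\end{proof}

\section{Reformulation of the problem and preparations}\label{reform}

\subsection{The unknowns}
Fix a conformal map $f$ from the upper half plane onto $\cB$, with $f(\infty)\notin\G_b$. It is smooth up to the real axis, and $f'\neq0$. It extends holomorphically across the preimages of the straight parts of $\p\cB$, and $f''/f'$ is real there. The functions
\[
Z=f^{-1}\circ\cT,\qquad u=f'(Z)\,\bar v,\qquad\lambda=\log Z',\qquad q=u'/Z'
\]
are holomorphic in $S$ and real on $y=0$. Our unknowns are the traces $\theta=\Im\lambda$ and $q_1=\Re q$, together with three constants.

Accordingly, a \emph{state} is a real triple $X=(\theta,q_1,c)\in H^s_{ul}\times H^s_{ul}\times\RR^3$ such that, for some $\kappa,R>0$,
\begin{equation}\label{angle}
\kappa\le-\sgn(x)\,\theta(x)\le\pi/4-\kappa\qquad\text{for }|x|\ge R .
\end{equation}
We write $|X|_{m,\vr}=|\theta|_{m,\vr}+|q_1|_{m,\vr}+|c|$. A state defines the symmetric functions
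\[
\lambda=c_1+\int_0^x\cM\theta+i\theta,\quad q=\cJ q_1,\quad Z=c_2+\int_{-\infty}^we^\lambda,\quad u=c_3+\int_{-\infty}^wqe^\lambda .
\]
Let $r=|Z_x|$ on $y=1$. As $\lambda'$ is bounded, $|Z'|\approx r$ in $\overline\Sigma$. The formula for $\cM$ gives $\log(r(x)/r(x'))=\int_{x'}^x\theta+O(1)$. By \eqref{angle}, $r$ is a weight of rate $\pi/4-\kappa$, and
\begin{equation}\label{rdecay}
r(x')\le Ce^{-\kappa|x-x'|}r(x)\qquad\text{if }x'\le x\le0\text{ or }0\le x\le x' .
\end{equation}
In particular $r^{\pm2}$ are admissible. \emph{This is the role of the bound $\pi/4$.} The limits of $Z$ and $u$ at $\pm\infty$ exist and are real.

A state is \emph{regular} if $Z$ is injective on $\overline\Sigma\cup\{\pm\infty\}$ and $\p\cB$ is straight near $f(Z(\pm\infty))$. Then $Z$ maps $S$ into the upper half plane. So $\cT=f(Z)$ and $\bar v=u/f'(Z)$ define a fluid domain and an incompressible irrotational velocity tangent to the bottom. Conversely, consider a configuration with contact angles in $(0,\pi/4)$, for which $\arg\cT'$ and $\na v$ are bounded and have traces in $H^s_{ul}$. It is given by a regular state, and $\theta$ tends to $\om_l$ at $-\infty$ and to $-\om_r$ at $+\infty$.

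For a regular state we define, on $y=1$,
\begin{equation}\label{coef}
\begin{gathered}
\mu=|f'(Z)|^{-2},\qquad U=\mu\bar u,\qquad W=\mu|u|^2f''(Z)/f'(Z),\\
b=-\int_0^x\cM\cD(U/Z_x),\qquad A=\cD(WZ_x-Uu_x),\qquad\cA=\mu A/r^2,\\
Y=U_x/Z_x,\qquad\psi=\Im Y,\qquad F=W_x/Z_x-iA_x/Z_x^2-qY .
\end{gathered}
\end{equation}
Note that
\begin{equation}\label{Y}
Y=\mu e^{-2i\theta}\bar q+Y_0,\qquad \Im(\mu e^{2i\theta}q)=\Im Y_0-\psi,
\end{equation}
where $Y_0=\bar u\mu_x/Z_x$ is $\bar u$ times a smooth function of $(Z,\theta)$.

Let $B$ be the Poisson integral of $|v|^2/2$ with kernel $\sP$, and define the pressure by $P=B-|v|^2/2$. A direct computation gives $WZ_x-Uu_x=-v\bar v_x$. Thus $-v\bar v_x-iA$ is symmetric with real part $-B_x$, and so
\begin{equation}\label{Bern}
-v\bar v_x-iA=-(B_x-iB_y).
\end{equation}
Since $\p_y|v|^2/2=-\Im(v\bar v_x)$, it follows that
\[
A=-\p_yP=\ma|\cT_x|,\qquad\cA=\ma/|\cT_x| .
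\]
Condition \eqref{Taylor} reads $A\ge a_0K$.

\subsection{Estimates for the coefficients}
Fix a regular state $X_*$ that satisfies \eqref{angle} with the constants $(2\kappa,R/2)$. Put
\[
\dist(X,X_*)=\sup_x\frac{|\theta-\theta_*|}{1+|x|}+|c-c_*| .
\]
Let $\cO$ be the convex set of states that satisfy \eqref{angle} with $(\kappa,R)$, $|X|_s\le L$ and $\dist(X,X_*)\le d_0$.

\begin{lemma}\label{geom}
For each $L$ and all small $d_0$, every state in $\cO$ is regular, and $Z$ is uniformly as close to $Z_*$ as we wish.
\end{lemma}

\begin{proof}
Take a sequence of such states with $d_0\to0$. Then $\lambda\to\lambda_*$ locally uniformly in $\overline\Sigma$, and $Z\to Z_*$ uniformly by \eqref{rdecay}. By \eqref{angle} and Poisson's formula, $|\arg Z'|\le\pi/3$ on two fixed half strips. So each point of $\overline\Sigma\cup\{\pm\infty\}$ has a convex neighborhood on which $\arg Z'$ eventually stays within $\pi/3$ of a constant. Integration along segments and horizontal rays shows that $Z$ is injective there. Since $Z_*$ is injective, compactness shows that $Z$ is eventually injective.
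\end{proof}

We fix such a $d_0=d_0(L)$. From now on $C$ may depend on $\cO$, but not on $\ep$.

Let $\eta=e^{\delta|x|}$ with $\kappa/4\le\delta\le\kappa/2$. A dot denotes the derivative along a segment in $\cO$. For $|j|\le2$ and $m\in\{0,1\}$, a quantity $g=g(X)$ is \emph{of type $(j,m)$} if
\[
|g|_{s+m,r^j}\le C,\qquad|\dot g|_{1+m,r^j\eta}\le C|\dot X|_{1,\eta}.
\]
All these weights are admissible. A quantity of type $(0,0)$ is bounded in $H^s_{ul}$ and Lipschitz for the norm $|\cdot|_{1,\eta}$.

\begin{proposition}\label{types}
The quantity $A$ is of type $(2,1)$. The quantities $b_x$, $\cA$, $AZ_x^{-2}$, $Y$, $\psi$ and $F$ are of type $(0,0)$. Moreover $|\dot b|_{2,\eta}\le C|\dot X|_{1,\eta}$.
\end{proposition}

\begin{proof}
Both $\lambda$ and $q$ are linear in $X$, and $|\int_0^x\eta|\le C\eta$. So $|\dot\lambda|_{1,\eta}+|\dot q|_{1,\eta}\le C|\dot X|_{1,\eta}$. Hence $Z_x^j$ is of type $(j,0)$ and $u_x$ is of type $(1,0)$. By \eqref{rdecay}, $Z$ and $u$ are bounded, and $|\dot Z|+|\dot u|\le C|\dot X|_{1,\eta}$.

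It follows that $U_x$ and $W_x$ are of type $(1,0)$. The limits of $U$ and $W$ at $\pm\infty$ are real; for $W$ this uses the straightness of the bottom. Let $U_\flat$ and $W_\flat$ be the affine functions of $Z$ with real coefficients and the same limits. Then $U-U_\flat$ and $W-W_\flat$ vanish at both ends. Integrating from the nearer end and using \eqref{rdecay}, we see that they are of type $(1,1)$.

The functions $U_\flat/Z_x$, $U_\flat u_x$ and $W_\flat Z_x$ are symmetric. Therefore
\[
b_x=-\cM\cD\big((U-U_\flat)Z_x^{-1}\big),\qquad
A=\cD\big((W-W_\flat)Z_x\big)-\cD\big((U-U_\flat)u_x\big).
\]
Apply the first bound in \eqref{c1} to these expressions and to their dot derivatives. This is allowed because the dot derivatives of $Z_x^{\pm1}$ and $u_x$ are symmetric. We obtain the claims for $b_x$, $b$ and $A$. The others follow from the product rule.
\end{proof}

\subsection{The equations and their regularization}

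\begin{definition}\label{sol}
A solution of order $k$ on $[0,T]$ is a family of regular states $X(t)$ with the following properties. The bounds $|X|_s\le C$ and \eqref{angle} hold uniformly. The functions $Z,u$ are $C^1$ on $[0,T]\times\overline\Sigma$ with bounded time derivatives. The associated domains and velocities solve \eqref{WW} for some pressure, and $\cT(t,i)$ moves with the fluid.
\end{definition}

The last condition only fixes the translation left free in the choice of $\cT$. For $0\le\ep\le1$ we consider the system
\begin{equation}\label{Weps}
\begin{cases}
D_t\theta=\psi,\\
D_tq_1=\Re\big(iAZ_x^{-2}\cJ\cM_\ep\theta+F\big),\\
dc/dt=\big((\Re Y-b_x)(0),\ U(-\infty),\ W(-\infty)\big).
\end{cases}
\end{equation}
The error caused by $\ep$ is described by
\[
g_\ep=iAZ_x^{-2}\cJ(\cM_\ep-\cM)\theta,\qquad q_\ep=\cJ\Re g_\ep,\qquad u_\ep=\int_{-\infty}^wq_\ep Z' .
\]
By \eqref{Meps} and \eqref{c1} with $\phi=iA$,
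\begin{equation}\label{err}
|q_\ep|_1+|u_\ep|_1+|\cD g_\ep|_s\le C\ep,\qquad|u_\ep|_s\le C .
\end{equation}

\begin{proposition}\label{equiv}
Let $X(t)\in\cO$ solve \eqref{Weps}. Then $Z_t$ and $u_t$ are bounded in $\overline\Sigma$, and
\begin{gather}
D_tZ=U,\qquad D_tu=W-iA/Z_x+u_\ep\qquad\text{on }y=1,\label{Zu}\\
D_tv=-\na P+\overline{u_\ep/f'(Z)}\qquad\text{in }\Om_t,\label{Eul}\\
D_t\psi+\cA\cM_\ep\theta=G+G_\ep .\label{second}
\end{gather}
Here $G=G(X)$ is of type $(0,0)$, $|G_\ep|_s\le C$ and $|G_\ep|_1\le C\ep$. For $\ep=0$, $X$ is a solution of order $k$. Conversely, every solution of order $k$ satisfies \eqref{Weps} with $\ep=0$.
\end{proposition}

\begin{proof}
Put $Z^\sharp=U-bZ_x$ and $u^\sharp=W-iA/Z_x+u_\ep-bu_x$. The definitions of $b$ and $A$ say that
\begin{equation}\label{hol}
\cD(Z^\sharp/Z_x)=0,\qquad\cD(Z_xu^\sharp-u_xZ^\sharp)=0 .
\end{equation}
The two arguments lie in $H^s_{1/r}$ and $H^s_r$. So $Z^\sharp$ and $u^\sharp$ are bounded symmetric functions. Using $\lambda_x=\cJ\cM\theta$ we compute
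\[
\frac{Z^\sharp_x}{Z_x}=Y-b_x-b\lambda_x,\qquad
\frac{u^\sharp_x-qZ^\sharp_x}{Z_x}=\frac{iA}{Z_x^2}\cJ\cM\theta+F+q_\ep-bq_x .
\]
Both are symmetric. By \eqref{Weps}, the first has imaginary part $\theta_t$, and its real part at $x=0$ is $dc_1/dt$. So it equals $\lambda_t$. The second has real part $\p_tq_1$, so it equals $q_t$. Integrating from $-\infty$ gives $Z_t=Z^\sharp$ and $u_t=u^\sharp$, which is \eqref{Zu}. In particular $D_t\cT=v$ on $y=1$, which is the kinematic condition.

The time derivative of $\bar v$ at a fixed physical point is $(Z'u_t-u'Z_t)/\cT'$. By \eqref{Zu} and \eqref{Bern}, $Z'u_t-u'Z_t=-(B_x-iB_y)+u_\ep Z'$ on $y=1$, and hence in $S$. Since $v\cdot\na v=\na|v|^2/2$, this is \eqref{Eul}.

We have also shown that
\begin{equation}\label{qeq}
D_tq=iAZ_x^{-2}\cJ\cM_\ep\theta+F-i\cD g_\ep .
\end{equation}
Apply $D_t$ to the first formula in \eqref{Y}. The first term of \eqref{qeq} contributes $-i\cA\,\overline{\cJ\cM_\ep\theta}$, whose imaginary part is $-\cA\cM_\ep\theta$. Up to conjugation, every other term is a smooth function of $(Z,\theta)$ times one of
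\begin{equation}\label{Gterms}
qU,\quad uU,\quad q\psi,\quad u\psi,\quad W,\quad A/Z_x,\quad F,\qquad\text{or}\qquad u_\ep,\quad\cD g_\ep .
\end{equation}
The first seven form $G$ and the last two form $G_\ep$. This proves \eqref{second}.

Conversely, \eqref{WW} gives real functions $b,A$ such that $b(t,0)=0$, $D_t\cT=v$ and $D_t\bar v=-iA/\cT_x$ on $y=1$. This is \eqref{Zu} with $\ep=0$. The functions $Z_t/Z'$ and $Z'u_t-u'Z_t$ are symmetric, so \eqref{hol} holds. This forces $b$ and $A$ to be given by \eqref{coef}. Differentiating \eqref{Zu} in $x$, and also letting $x\to-\infty$ in it, we get \eqref{Weps}.
\end{proof}

\subsection{The Taylor coefficient}
We work near the left corner; the right one is treated in the same way. After a rigid motion, the bottom near $p_l$ lies on the real axis. For some $R_1$ depending on $\cO$, the functions $\cT$ and $V=\bar v$ extend by reflection to $\Sigma\cap\{x<-R_1\}$, and $P$ is even in $y$ there. The velocity gradient $Q=V'/\cT'$ is bounded there with two $w$-derivatives, because $s\ge3$.

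Let $0\le\chi(x)\le1$ be smooth, equal to $1$ for $x\le-R_1-2$ and to $0$ for $x\ge-R_1-1$. In the variable $w$ we have $-\Delta P=2|V'|^2$. So
\begin{equation}\label{chiP}
-\Delta(\chi P)=2\chi|V'|^2+g_c,
\end{equation}
where $g_c$ is bounded and compactly supported. By \eqref{g1},
\begin{equation}\label{Arep}
A=2\cI(\chi|V'|^2)+O(K)\qquad\text{for }x\le-R_1-2 .
\end{equation}

\begin{proposition}\label{auto}
A regular state satisfies \eqref{Taylor} for some $a_0>0$ in each of the following cases:

(1) the bottom is convex and $v$ is not constant;

(2) $v(p_l)=v(p_r)=0$ and $\ma>0$ away from the contact points.
\end{proposition}

\begin{proof}
(1) On the bottom, $\p_{n_b}P=-\p_{n_b}|v|^2/2$ is $|v|^2$ times the curvature, so it is nonnegative. The maximum principle and \eqref{pois} give $A\ge2\cI(|V'|^2)\ge a_0K$.

(2) It is enough to show $\liminf_{x\to-\infty}A/K>0$. Let $g$ be the right side of \eqref{chiP}, and put
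\[
I=\int e^{-\pi x/2}\av g(x)dx\in(-\infty,+\infty].
\]
As $x\to-\infty$, $\sP(x-x',y')/K(x)\to e^{-\pi x'/2}\cos(\pi y'/2)$. By \eqref{g1} and Fatou's lemma, $\liminf A/K\ge I$. So we may assume $I<\infty$. Then $\av P/K\to I/\pi$, by \eqref{g2} and dominated convergence. Since $V(-\infty)=0$, the Cauchy--Schwarz inequality gives
\[
\av{|V|^2}(x)\le\frac2\pi e^{\pi x/2}\int_{-\infty}^xe^{-\pi x'/2}\av{|V'|^2}(x')dx'=o(K).
\]
On the other hand $\av B\ge cK$ with $c>0$ by \eqref{pois}, because $v\not\equiv0$. As $P=B-|V|^2/2$, we conclude that $I>0$.
\end{proof}

The next estimate assumes no sign condition.

\begin{proposition}\label{levi}
Let $X(t)\in\cO$ solve \eqref{Weps}, and put $\cG=K/r^2$. Then
\[
|D_t\cA|+|D_t\cG|\le C(|\cA|+\cG+\ep).
\]
\end{proposition}

\begin{proof}
We have $|\p_tX|_{1,\eta}\le C$. By Proposition \ref{types} the left side is bounded on compact sets, where $\cG$ is bounded below. So it suffices to consider $x\le-R_1-6$.

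\textbf{Step 1.} \emph{A minorant.} With $\cK$ as in Lemma \ref{super}, define $\rho>0$ by
\[
\rho^2=\cK\big(1_{[-1,0]}+r^{-2}\chi\av{|V'|^2}\big).
\]
The argument of $\cK$ is bounded, so $\rho$ is a bounded weight. By \eqref{pois} and \eqref{Arep},
\begin{equation}\label{minor}
\cG\le C\rho^2,\qquad r^2\rho^2+\cI(\chi|V'|^2)\le C(|A|+K)\quad\text{for }x\le-R_1-2.
\end{equation}

\textbf{Step 2.} \emph{The Hessian of the pressure.} Let $w\in\overline\Sigma$ with $x\le-R_1-3$, and let $0<d\le1$. Choose $w_1$ with the same real part, with $|w-w_1|\le d$, and at distance at least $d$ from $\p\Sigma$. On the disc of radius $d/2$ about $w_1$ we have $\cos(\pi y/2)\ge d/2$. So the integral of $|Q|^2$ over this disc is at most $C\rho(x)^2/d$. Cauchy's estimates at $w_1$ and Taylor's formula give
\[
|Q(w)|+d|Q'(w)|\le C(\rho\,d^{-3/2}+d^2).
\]
Take $d=\min\{1,\rho^{2/7}\}$. Then $|Q|\le C\rho^{4/7}$ and $|Q'|\le C\rho^{2/7}$. Thus $|Q|^2$ is $O(\rho^{8/7})$ and its gradient is $O(\rho^{6/7})$. By interpolation, the $C^{1/4}$ norm of $|V'|^2=|\cT'|^2|Q|^2$ on boxes of unit size is at most $Cr^2\rho^{15/14}$.

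By \eqref{g2}, $|P|\le Cr^2\rho^{8/7}$. Schauder's estimates now bound two $w$-derivatives of $P$ by $Cr^2\rho^{15/14}$. Let $P_0=e^{\pi x/2}\cos(\pi y/2)$, regarded as a harmonic function on $\Om_t$. Its Hessian in the physical variables is $O(\cG)$. So, in the physical variables,
\begin{equation}\label{hess}
|\na^2P|+|\na^2P_0|\le C\rho^{15/14}.
\end{equation}
This holds on the whole support of $\chi$, since $\rho\approx1$ on compact sets. All that matters is that the exponent exceeds $1$.

\textbf{Step 3.} \emph{The material derivatives.} In the physical variables $\Delta v=0$, so
\[
\Delta D_t\Pi=D_t\Delta\Pi+2\na v:\na^2\Pi
\]
for any $\Pi$. We have $\Delta P_0=0$ and $\Delta P=-|\na v|^2=-2|Q|^2$. By \eqref{Eul} and \eqref{err},
\[
D_t\na v=-\na^2P-(\na v)^2+O(\ep).
\]
Also $\operatorname{tr}(\na v)^3=0$, as $\na v$ is a trace-free $2\times2$ matrix. Hence, for $\Pi\in\{P,P_0\}$, \eqref{hess} gives
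\[
|\Delta D_t\Pi|\le C|Q|(\rho^{15/14}+\ep)\le C(|Q|^2+\rho^{15/7}+\ep).
\]

The function $D_t\Pi$ is even in $y$. It vanishes on $y=1$, because the surface moves with $v$. It is bounded, because it equals $\p_t\Pi|_w+(v-\cT_t)\cdot\na\Pi$ and $Z_t,u_t$ are bounded. Local elliptic estimates then show that it is $C^1$ up to $y=1$, with bounds on compact sets. We may therefore apply \eqref{g1} to $\chi D_t\Pi$. On $y=1$ this gives
\[
|\p_yD_t\Pi|\le C\Big(K+\cI(\chi|V'|^2)+r^2\cK(\rho^{15/7})+\ep r^2\Big).
\]
By Lemma \ref{super} with $\beta=15/14$, $\cK(\rho^{15/7})\le C\rho^2$. So \eqref{minor} yields
\begin{equation}\label{DtPi}
|\p_yD_t\Pi|\le C(|A|+K+\ep r^2).
\end{equation}

Finally, $D_t\na\Pi=\na D_t\Pi-(\na v)\na\Pi$. We integrate this along interior trajectories and pass to the surface. There $\na\Pi$ is normal and $D_tn_t$ is tangent, so
\[
D_t\p_{n_t}\Pi=\p_{n_t}D_t\Pi-(n_t\cdot\na v\,n_t)\,\p_{n_t}\Pi .
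\]
The quantity $-\p_{n_t}\Pi/|\cT_x|$ equals $\cA$ for $\Pi=P$, and $\frac\pi2\mu\cG$ for $\Pi=P_0$. Since $D_t\log|\cT_x|$ and $D_t\log\mu$ are bounded, \eqref{DtPi} gives the result.
\end{proof}

\begin{corollary}\label{sign}
If in addition \eqref{Taylor} holds at $t=0$, then on a time interval depending only on $\cO$ and $a_0$ the function $a=\cA+\ep$ satisfies $a\ge\cG/C$ and $|D_ta|\le Ca$.
\end{corollary}

\begin{proof}
Follow one trajectory. Initially $|\cA|+\cG+\ep\le Ca(0)$, and by Gronwall's lemma this persists with a larger constant. So $|D_ta|\le Ca(0)$, and $a\ge a(0)/2$ for a short time.
\end{proof}

\section{A priori estimates and local well-posedness}\label{apriori}

For a regular state with $A\ge0$, the energy of order $k$ is
\[
\cE(X)=|X|_s+[\theta]_{s,1},\qquad\text{with $a=\cA$ and $\ep=0$ in \eqref{semi}.}
\]
Since $\cA$ is bounded, $\cE(X)$ is finite whenever $\theta$ is uniformly locally in $H^{k+3/2}$.

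\begin{theorem}\label{lwp}
Let $k\ge2$ be an integer and let $E_0,a_0>0$. Let $X_*$ be a regular state that satisfies \eqref{angle} with $(2\kappa,R/2)$. There are $T,C,d_0>0$ with the following property. Let $X_0$ be a state that satisfies \eqref{angle} with $(2\kappa,R/2)$, and
\[
\dist(X_0,X_*)\le d_0/2,\qquad A\ge a_0K,\qquad\cE(X_0)\le E_0 .
\]
Then there is a unique solution of order $k$ on $[0,T]$ with $X(0)=X_0$. It satisfies
\[
\cE(X(t))\le C,\qquad A\ge K/C,\qquad|D_t\ma|\le C\ma,
\]
and each contact point moves with constant velocity. Two such solutions satisfy
\begin{equation}\label{lip}
|X(t)-\widetilde X(t)|_{1,e^{\kappa|x|/2}}\le C|X_0-\widetilde X_0|_{2,e^{\kappa|x|/4}} .
\end{equation}
\end{theorem}

For a single datum one takes $X_*=X_0$. By interpolation, \eqref{lip} gives continuous dependence in $H^{s'}_{loc}$ for every $s'<s$.

\begin{proof}
We denote by $C_0$ constants that depend only on $f,k,\kappa,R,E_0$, and not on $L$. The number $L$ is chosen in Step 2. Then $d_0$ is given by Lemma \ref{geom}, and $T$ is chosen last, independently of $\ep$.

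Let $C_1$ bound $|b_x|$ on $\cO$, and put $\eta(t,x)=\exp(\frac\kappa4e^{C_1t}|x|)$. We require $e^{C_1T}\le2$. Since $|b|\le C_1|x|$, the weight $\eta$ does not decrease along any of the flows, so it is compatible.

\textbf{Step 1.} \emph{A priori estimate.} Let $\ep>0$, and let $X(t)\in\cO$ solve \eqref{Weps} on $[0,T']\subset[0,T]$ with $X(0)=X_0$. By \eqref{transport}, \eqref{Meps} and Proposition \ref{types}, for small $T$,
\begin{equation}\label{low}
|\theta|_s+|q_1|_{s-1}+|c|\le C_*E_0+CT\le C_0 .
\end{equation}
With $a=\cA+\ep$, equation \eqref{second} gives
\[
D_t\theta=\psi,\qquad D_t\psi+a\cM_\ep\theta=G+G_\ep+\ep\cM_\ep\theta,
\]
and the last right side is bounded by $C$ in $H^s_{ul}$. By Corollary \ref{sign} we may use Lemma \ref{linear} with $m=s$ and $\sigma=\vr=1$. We have $N(0)\le C_0$, because $\ep\int\nu_\ep\le1$. Hence $N(t)^2\le C_0+C\int_0^t(1+N^2)$, and $N\le C_0$ for small $T$.

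By \eqref{low}, the functions $(\mu e^{2i\theta})^{\pm1}$ and $Y_0$ are bounded by $C_0$ in $H^s_{ul}$, and $|\psi|_{s-1}\le C_0$. So \eqref{Y} and \eqref{c2} give $|q|_s\le C_0$. We have proved
\begin{equation}\label{high}
|X(t)|_s+[\theta(t)]_{s,1}\le C_0 .
\end{equation}

\textbf{Step 2.} \emph{The regularized problem.} Take $L=2C_*C_0$, with $C_0\ge E_0$ from \eqref{high} and $C_*\geq 1$. Consider any path starting from $X_0$ for which $b(t,0)=0$ and $|b_x|$, $|D_t\theta|$, $|dc/dt|$ obey the bounds valid on $\cO$. Then
\[
\theta(t,x)=\theta(0,h_t^{-1}(x))+O(t),\qquad|h_t^{-1}(x)-x|\le Ct|x| .
\]
So for small $T$ the path satisfies \eqref{angle} with $(\kappa,R)$ and $\dist(X,X_*)\le d_0$. To stay in $\cO$, it only has to satisfy $|X|_s\le L$.

Fix $\ep>0$. The right sides of \eqref{Weps} are bounded in $|\cdot|_s$ and Lipschitz in $|\cdot|_{1,\eta}$, with constants $C/\ep$. Define iterates by evaluating $b$ and the right sides at $X^j$, and solving the linear transport equations for $X^{j+1}$. By \eqref{transport}, they remain in $\cO$ for a time $T_\ep>0$. The equation for $X^{j+1}-X^j$ contains the extra term $(b^j-b^{j-1})\p_xX^j$, whose norm $|\cdot|_{1,\eta}$ is at most $C|X^j-X^{j-1}|_{1,\eta}$. So the iterates converge in this norm to a solution in $\cO$.

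By \eqref{high}, $|X(T_\ep)|_s\le C_0$. We can therefore repeat the construction with the same time step, and we obtain a solution $X^\ep$ on $[0,T]$.

\textbf{Step 3.} \emph{Differences.} Let $X,\widetilde X\in\cO$ solve \eqref{Weps} with parameters $\ep,\tilde\ep\ge0$, and let $X(0)$ satisfy \eqref{Taylor}. A hat denotes a difference, and $D_t$ and $a=\cA+\ep$ are those of $X$. By \eqref{second} and \eqref{Meps},
\[
D_t\hat\theta=\hat\psi-\hat b\,\tilde\theta_x,\qquad
D_t\hat\psi+a\cM\hat\theta=\hat G-\hat\cA\,\cM\tilde\theta-\hat b\,\tilde\psi_x+O(\ep+\tilde\ep),
\]
where the error is measured in $H^1_{ul}$. This is the system of Lemma \ref{linear} with $m=1$, $\sigma=1$, $\vr=\eta$ and the kernel $\nu_0$. Since $s\ge3$, Proposition \ref{types} gives
\[
|g_1|_{2,\eta}+|g_2|_{1,\eta}+|\hat\psi|_{1,\eta}+|D_t\hat q_1|_{0,\eta}+|d\hat c/dt|\le C\big(|\hat X|_{1,\eta}+\ep+\tilde\ep\big).
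\]
Put $N_1=|\hat\theta|_{1,\eta}+|\hat q_1|_{0,\eta}+|\hat c|$. It controls the differences of $Z$, $u$, $\mu e^{2i\theta}$ and $Y_0$ in $H^1_\eta$, and it controls $\hat\psi$ in $H^0_\eta$. Subtracting the identities \eqref{Y} and applying \eqref{c2} to $\hat q$, we get $|\hat X|_{1,\eta}\le C(N+N_1)$. Now estimate $N$ by Lemma \ref{linear} and $N_1$ by \eqref{transport}. Gronwall's lemma yields
\begin{equation}\label{diff}
|\hat X(t)|_{1,\eta(t)}\le C\big(|\hat X(0)|_{2,\eta(0)}+\ep+\tilde\ep\big).
\end{equation}

\textbf{Step 4.} \emph{Conclusion.} By \eqref{diff}, $X^\ep$ converges as $\ep\to0$. The limit lies in $\cO$ and solves \eqref{Weps} with $\ep=0$, by Proposition \ref{types} and \eqref{Meps}. By Proposition \ref{equiv} it is a solution of order $k$.

For $\ep\le\ep_1$ we have $\nu_{\ep_1}\le\nu_\ep$. Pass to the weak limit in \eqref{high} with the kernel $\nu_{\ep_1}$, and then let $\ep_1\to0$. This gives $\cE(X(t))\le C_0$. The bounds on $A$ and $D_t\ma$ follow from Corollary \ref{sign}, and \eqref{lip} follows from \eqref{diff}. On the surface $D_tv=i\cA\cT_x=O(r)$, so the velocities of the contact points are constant.

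Suppose that another solution of order $k$ agrees with $X$ at time $t_0$. It satisfies \eqref{Weps} with $\ep=0$. By the argument of Step 2, both solutions lie for a short time in a set $\cO$ built around $X(t_0)$. As $X(t_0)$ satisfies \eqref{Taylor}, they agree for a short time by \eqref{diff}. By continuity they agree on $[0,T]$.
\end{proof}

\section{Decay at the contact points and the sharp range}\label{sharp}

\subsection{Propagation of decay}
A \emph{step function} is a linear combination of $1$ and of a fixed smooth function that equals $0$ near $-\infty$ and $1$ near $+\infty$.

\begin{theorem}\label{decay}
Let $X$ be a solution given by Theorem \ref{lwp}, with initial contact angles $\om_l,\om_r$. Let $\ga>-1$ and $\sigma=\al^{\ga+1}$. Assume that at $t=0$
\[
v(p_l)=v(p_r)=0,\qquad r\approx\al,\qquad q\in H^{k+1}_\sigma .
\]
Then the contact points and angles are fixed, and $r\approx\al$ on $[0,T]$. Moreover:

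(1) If $(\ga+3)\om\le\pi/2$, then $|q|_{k,\sigma}\le C$ and $|v|\le C\al^{\ga+2}$ on $[0,T]$. If $(\ga+3)\om>\pi/2$, then $\al^{-\ga-2}v(t)$ is unbounded for every small $t>0$.

(2) Suppose that at $t=0$ there are step functions $\theta_\infty,\psi_\infty$ with
\begin{equation}\label{Mnorm}
\theta-\theta_\infty\in H^{k+3/2}(\RR),\qquad\sigma^{-1}\psi-\psi_\infty\in H^{k+1}(\RR),\qquad\ma\approx\al^{2\ga+3}.
\end{equation}
Then \eqref{Mnorm} holds uniformly on $[0,T]$, with $\psi_\infty$ depending on $t$, and $|q|_{k+1,\sigma}\le C$.
\end{theorem}

\begin{proof}
The contact points are at rest by Theorem \ref{lwp}. So $u(\pm\infty)=0$ and $U_\flat=W_\flat=0$.

\textbf{Step 1.} \emph{Weighted bounds at a fixed time.} Let $1\le m\le s$, and suppose that $r\approx\al$. Let
\[
0<\beta'<2\beta,\qquad(1+\beta)\om<\pi/2,\qquad(2+\beta')\om\le\pi/2 .
\]
Then $K(x-x')\al^{2+\beta'}(x')\le C\al^{2+\beta'}(x)$ and $\al^{2\beta-\beta'}$ is integrable. Hence $K*\al^{2+2\beta}\le C\al^{2+\beta'}$. Also $|u|_{m+1,\al^{1+\beta}}\le C|q|_{m,\al^\beta}$. So \eqref{coef}, \eqref{Gterms} and \eqref{c1} give
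\begin{gather}
|b_x|_{m,\al^\beta}+|\psi|_{m,\al^\beta}\le C|q|_{m,\al^\beta},\label{w1}\\
|\cA|_{m,\al^{\beta'}}+|F|_{m,\al^{\beta'}}+|G|_{m,\al^{\beta'}}\le C|q|^2_{m,\al^\beta}.\label{w2}
\end{gather}
Without the assumption $r\approx\al$, the same proof gives \eqref{w1} with the weight $r^\beta$, for $0<\beta\le1$.

\textbf{Step 2.} \emph{Proof of (1).} At $t=0$, \eqref{w2} gives $\cA\le Cr^{\beta_0}$ for some $0<\beta_0\le\min\{1,\ga+1\}$. Along trajectories, $r$ and $\cA$ change by bounded factors, and $D_tv=i\cA\cT_x$. So $|u|\le Cr^{1+\beta_0}$ on $[0,T]$. Interpolating with $|u|_{s+1,r}\le C$, we get $|q|_{s-1,r^\beta}\le C$ for $\beta=\beta_0/(s+1)$.

By \eqref{w1}, $b$ is bounded and $\psi$ tends to zero at infinity. Therefore $r\approx\al$ at all times, the limits of $\theta$ are constant, and all time-independent weights are compatible.

Let $(\ga+3)\om\le\pi/2$, and suppose that $|q|_{s-1,\al^\beta}\le C$ for some $0<\beta<\ga+1$. By \eqref{qeq}, \eqref{w2} and \eqref{transport}, the same bound holds with $\beta'=\min\{3\beta/2,\ga+1\}$. We reach $\ga+1$ after finitely many steps.

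Now let $(\ga+3)\om>\pi/2$. Along a trajectory $D_tv=\ma n_t$, where $\ma\ge K/(C\al)$ and $n_t$ turns by at most $Ct$. So $|v(t)-v(0)|\ge tK/(C\al)$ for small $t$. At the corner of angle $\om$, the ratio $K/\al^{\ga+3}$ tends to infinity. This proves (1).

\textbf{Step 3.} \emph{The highest derivatives.} Assume \eqref{Mnorm}. Then $\cA\approx\sigma^2$ at $t=0$, and hence on $[0,T]$. Since $A\ge a_0K$, we have $(\ga+2)\om\le\pi/4$. So (1) applies and $r^2\sigma$ is admissible.

In each quadratic term of $A$, $F$ and $G$, put the weight $\sigma$ on the factor with fewer derivatives. Using $|q|_{s-1,\sigma}+|q|_s\le C$ and \eqref{c1}, we get $|\cA|_{s,\sigma}+|G|_{s,\sigma}\le C$. Apply Lemma \ref{linear} to $(\theta,\psi)$ with $m=s$, $\ep=0$, $a=\cA$ and $\vr=\sigma+\delta$. For $\delta>0$, $N$ is finite by Theorem \ref{lwp}, and $N(0)$ is bounded independently of $\delta$. Gronwall's lemma and the limit $\delta\to0$ give $|\psi|_{s,\sigma}\le C$. Then \eqref{Y} and \eqref{c2} give $|q|_{s,\sigma}\le C$. By Step 1,
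\[
|b_x|_{s,\sigma}+|\cA|_{s,\sigma^{3/2}}+|G|_{s,\sigma^{3/2}}\le C .
\]

\textbf{Step 4.} \emph{Square summability.} Add to $\sigma^{1/2}(x)$ the norms on $(x-2,x+2)$ of the two initial functions in \eqref{Mnorm}, and convolve with $e^{-|x|/8}$. This gives a weight $\tau\in L^2(\RR)$ of rate $1/8$, which dominates all three up to a constant.

Put $\theta^\circ=\theta_\infty\circ h_t^{-1}$ and $\psi^\circ=(\sigma\psi_\infty)\circ h_t^{-1}$. The pair $(\theta-\theta^\circ,\psi-\psi^\circ)$ solves the system of Lemma \ref{linear} with
\[
g_1=\psi^\circ\in H^{s+1}_\sigma,\qquad g_2=G-\cA\cM\theta^\circ\in H^s_{\sigma^{3/2}} .
\]
By \eqref{transport}, $|\theta-\theta^\circ|_{s,\tau}+|\psi-\psi^\circ|_{s-1,\sigma\tau}\le C$. Use Lemma \ref{linear} with $\vr=\sigma\tau+\delta$, and let $\delta\to0$. Since $\cA\approx\sigma^2$, the local norms of $\theta-\theta^\circ$ in $H^{s+1/2}$ and of $\sigma^{-1}(\psi-\psi^\circ)$ in $H^s$ are at most $C\tau$. So they are square integrable.

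Finally, $\p_xh_t^{-1}-1$ is bounded in $H^s_\sigma$. Hence $\theta^\circ$ and $\sigma^{-1}\psi^\circ$ differ from step functions by functions bounded in $H^{s+1}(\RR)$.
\end{proof}

\subsection{The range of the weights}

\begin{proposition}\label{range}
Let $\om_l,\om_r\in(0,\pi)$ and $\ga>-1$. Suppose that at some instant a solution of \eqref{WW} satisfies $v\not\equiv0$, $|v|\le C\al^{\ga+2}$ and $|P|\le C\al^{2\ga+4}$ in $S$. Then $(\ga+2)\om\le\pi/4$. In particular $\om<\pi/4$.
\end{proposition}

\begin{proof}
Let $B=P+|v|^2/2$. As $\na B=-\p_tv$, the function $B$ is harmonic and satisfies the Neumann condition on the bottom. It is bounded and equals $|v|^2/2\not\equiv0$ on the surface. By \eqref{pois}, $B(x,0)\ge cK(x)$ with $c>0$. So $K\le C\al^{2\ga+4}$.
\end{proof}

\begin{remark}\label{compare}
Up to lower-order terms and bounded factors, $\theta_x$ is $\al$ times the curvature, and $\psi=D_t\theta$. Thus \eqref{Mnorm} is the counterpart in our unknowns of the weighted norms of \cite{M}. In the class of \cite{M}, \eqref{Mclass} holds, and the traces of $\al^{-1}\cT'$ and $\al^{-\ga-2}v$ lie in $H^{k+3/2}(\RR)$ and $H^{k+2}(\RR)$ up to step functions. By Proposition \ref{range} such data are regular states. They satisfy the hypotheses of Theorem \ref{lwp} and of Theorem \ref{decay}(2).

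The whole range $(\ga+2)\om\le\pi/4$ occurs in Theorem \ref{decay}(2). Take a convex bottom, a smooth surface with $\theta$ constant near $\pm\infty$, and
\[
u=(Z-Z(-\infty))^{m_l}(Z(+\infty)-Z)^{m_r}.
\]
Here $m_i=\ga+2$ if $(\ga+2)\om_i<\pi/4$, and $m_i>\ga+2$ otherwise. Then $\ma\approx\al^{2\ga+3}$ by \eqref{Arep} and Proposition \ref{auto}.
\end{remark}

\subsection{Angles of at least $\pi/4$}
We now allow a much larger class of solutions. A solution of \eqref{WW} on $[0,T]$ is called \emph{continuous} if the following two conditions hold.
\begin{itemize}
\item[-] The arcs $\G_t$, end points included, have a parametrization $\sz(t,\xi)$, $0\le\xi\le1$, which is jointly continuous. For $0<\xi<1$ it is $C^1$, with $\p_\xi\sz\ne0$ and $\p_t\sz=v(t,\sz)$.
\item[-] One has $v=\na\Phi$ and $\p_t\Phi+|v|^2/2+P=0$. The functions $\Phi,v,P$ are continuous on the closure of the space-time fluid region, and $C^1$ off the free surface.
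\end{itemize}
Nothing is assumed about the shape of the surface at the contact points for $t>0$. In particular the corner need not persist.

\begin{theorem}\label{nonex}
Let either $\pi/4<\om_l<\pi$ and $\delta=0$, or $\om_l=\pi/4$ and $0<\delta\le1$. Suppose that $\G_0$ is $C^{1,\delta}$ up to $p_l$ (that is, $C^1$ if $\delta=0$), with contact angle $\om_l$. Suppose that $v(0)\not\equiv0$ and $|v(0,z)|\le C|z-p_l|^{1+\delta}$. Then for no $T>0$ is there a continuous solution on $[0,T]$ whose left contact point stays at $p_l$.
\end{theorem}

\begin{proof}
Suppose that there is one. We decrease $T$ when needed. Place $p_l$ at $0$, with the bottom near it on the positive real axis. Bernoulli's equation gives
\begin{equation}\label{action}
\Phi(t,\sz(t,\xi))=\Phi(0,\sz(0,\xi))+\frac12\int_0^t|\p_t\sz|^2dt' .
\end{equation}
By continuity, this identity and $\p_t\sz=v$ extend to the end points. So $v(t,0)=0$, and we may normalize $\Phi(t,0)=0$. Then $|\Phi(0,z)|\le C|z|^{2+\delta}$.

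\textbf{Step 1.} \emph{The Bernoulli function.} As in Proposition \ref{range}, $B=-\p_t\Phi$ is harmonic, satisfies the Neumann condition on $\G_b$, and equals $|v|^2/2$ on $\G_t$. For small $T$ these boundary values are not identically zero. By the maximum principle and Hopf's lemma, $B>0$ on $\overline\Om_t\setminus\G_t$.

Choose a compact arc of the bottom that contains all its curved part and avoids the contact points for $t\le T$. On this arc $|v|^2\le C_2B$ for some $C_2\ge2$. The function $C_2B-|v|^2$ is superharmonic, and it is nonnegative on the arc and on $\G_t$. It extends evenly across the rest of the bottom. Hence
\begin{equation}\label{vB}
|v|^2\le C_2B\qquad\text{in }\overline\Om_t,\quad0\le t\le T .
\end{equation}

\textbf{Step 2.} \emph{A fixed corner stays inside the fluid.} Let
\[
\Psi(w)=\exp\big(\pi w/4-e^{\pi\delta w/8}\big),\qquad S_-=\{x\le-R_2,\ 0\le y\le1\},
\]
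with $R_2$ large. Then $|\Psi|\approx e^{\pi x/4}$ and $0\le\arg\Psi\le\pi/4-e^{\pi\delta x/8}\sin(\pi\delta/8)$ on $S_-$. In both cases of the theorem it follows that $\Psi(S_-)\subset\overline\Om_0$, and that for some $c>0$
\begin{equation}\label{gap}
\dist(z,\G_0)\ge c|z|^{1+\delta/2}\qquad\text{for }z\in\Psi(S_-).
\end{equation}

Suppose that the surface reaches such a point $z$ for the first time at $t\le T$. Let $z_0\in\G_0$ be the initial position of the particle that arrives there. Since $B\ge0$, we have $\Phi(t,z)\le\Phi(0,z)$. By \eqref{action}, $\Phi(t,z)\ge\Phi(0,z_0)+|z-z_0|^2/(2t)$. Therefore
\[
|z-z_0|^2\le CT\big(|z|^{2+\delta}+|z_0|^{2+\delta}\big)\le CT\big(|z|^{2+\delta}+|z-z_0|^2\big).
\]
For small $T$ this contradicts \eqref{gap}. So $\Psi(S_-)\subset\overline\Om_t\setminus\G_t$ for all $t\le T$.

By Step 1 and compactness, $B\circ\Psi$ has a positive lower bound on $x=-R_2$. Comparing it in $S_-$ with $e^{\pi x/2}\cos(\pi y/2)$, we get
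\begin{equation}\label{Blow}
B(t,z)\ge cz^2\qquad\text{for small real }z>0,\quad 0\le t\le T .
\end{equation}

\textbf{Step 3.} \emph{An upper bound.} Let $z>0$ be small. Let $z(t)$ move along the bottom at constant speed $2z/T$, from $z$ at time $T/2$ to $0$ at time $T$. By \eqref{vB},
\[
\frac d{dt}\Phi(t,z(t))\le-\frac{|v|^2}{C_2}+\frac{2z}T|v|\le Cz^2 .
\]
As $\Phi(T,0)=0$, we get $\Phi(T/2,z)\ge-Cz^2$. Hence
\begin{equation}\label{Bup}
\int_0^{T/2}B(t,z)dt=\Phi(0,z)-\Phi(T/2,z)\le Cz^2 .
\end{equation}

\textbf{Step 4.} \emph{The contradiction.} A bounded harmonic function $g$ in $S_-$ with the Neumann condition on $y=0$ satisfies
\begin{equation}\label{half}
g(x)=\int_{-\infty}^{-R_2}\sP(x-x',0)\,g(x'+i)dx'+O\big(e^{\pi x/2}\sup|g|\big).
\end{equation}
Indeed, the difference between $g$ and its Poisson integral vanishes on $y=1$, and separation of variables applies. Take $g=B\circ\Psi$, integrate in time, multiply by $e^{-\pi x/2}$ and let $x\to-\infty$. By \eqref{pois}, \eqref{vB} and \eqref{Bup},
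\[
\int_0^{T/2}\int_{-\infty}^{-R_2}e^{-\pi x/2}|v(t,\Psi(x+i))|^2dx\,dt<\infty .
\]
So for almost every $t\le T/2$ the function $H_t(x)=e^{-\pi x/4}|v(t,\Psi(x+i))|1_{x\le-R_2}$ lies in $L^2$.

For such $t$, apply \eqref{half} to $g=\Re v\circ\Psi$. On the bottom $v$ is real, so
\[
e^{-\pi x/4}|v(t,\Psi(x))|\le C\big(e^{-\pi|\cdot|/4}*H_t\big)(x)+Ce^{\pi x/4}\longrightarrow0\qquad(x\to-\infty).
\]
Thus $v(t,z)=o(z)$ and $\Phi(t,z)=o(z^2)$ along the bottom. But for two such times $t_1<t_2$, \eqref{Blow} gives $\Phi(t_1,z)-\Phi(t_2,z)\ge c(t_2-t_1)z^2$. This is a contradiction.
\end{proof}

\end{document}
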